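\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}

\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathbb F}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}

\begin{document}
\title{A note on spanning spheres in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Georgakopoulos, Haslegrave, Montgomery and Narayanan conjectured that every tightly connected $k$-uniform hypergraph on $n$ vertices with minimum supported codegree at least $n/2$ contains a spanning sphere. This is known to hold asymptotically. We show that it is false for every $k\ge 4$, even after adding any constant to $n/2$. For $k\ge 5$ we prove that the correct threshold is $n/2+n^{1-2^{-\Theta(k)}}$.
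\end{abstract}

\maketitle

\section{Introduction}
A \emph{sphere} in a $k$-uniform hypergraph (or \emph{$k$-graph}) $H$ is a set of edges that are the facets of a triangulation of the $(k-1)$-dimensional sphere. It is \emph{spanning} if it covers $V(H)$. For $k=2$ a spanning sphere is a Hamilton cycle, and Conlon and Gowers independently asked for an analogue of Dirac's theorem for spheres. Georgakopoulos, Haslegrave, Montgomery and Narayanan~\cite{ghmn} gave the first answer: a $3$-graph on $n$ vertices has a spanning sphere if every pair of vertices lies in at least $n/3+o(n)$ edges. See~\cite{allr, dhlnz} for recent work on related degree conditions.

We say that $H$ is \emph{tightly connected} if it has no isolated vertices and any two edges are joined by a sequence of edges in which consecutive members share $k-1$ vertices. Every sphere has this property. A \emph{face} of $H$ is a subset of an edge. The \emph{minimum supported codegree} $\delta^*(H)$ of a non-empty $k$-graph $H$ is the least number of edges containing a face of size $k-1$. Let $\sigma(k,n)$ be the least integer such that every tightly connected $k$-graph $H$ on $n$ vertices with $\delta^*(H)\ge\sigma(k,n)$ has a spanning sphere.

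Lower bounds on $\sigma(k,n)$ come from the following construction. Let $X$ and $Y$ be disjoint sets and let $F$ be a $(k-1)$-graph with $V(F)\subsetneq X$. Define $H(X,Y,F)$ to be the $k$-graph on $X\cup Y$ whose edges are the $k$-subsets of $X$, together with all $k$-sets $e$ such that $e\cap Y\neq\emptyset$ and $e\cap X$ is a face of $F$. When $F$ is a single edge we obtain two cliques sharing $k-1$ vertices. This example, from~\cite{ghmn, ilmps}, shows that $\sigma(k,n)\ge n/2-O(1)$.

The next conjecture was posed in~\cite{ghmn}; we use the formulation in~\cite[Conjecture 1.1]{ilmps}.

\begin{conj}\label{conj}
Let $n>k\ge 2$. Every tightly connected $k$-graph $H$ on $n$ vertices with $\delta^*(H)\ge n/2$ contains a spanning sphere.
\end{conj}

The case $k=2$ is Dirac's theorem. Illingworth, Lang, M\"uyesser, Parczyk and Sgueglia~\cite{ilmps} proved that
\begin{equation}\label{eq:asym}
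\sigma(k,n)=n/2+o(n)
\end{equation}
for every $k$. They raised the problem of removing the error term, and suggested that a stability analysis might achieve this.

In this note we show that the error term in \eqref{eq:asym} is necessary for all $k\ge4$, and that it is a power of $n$ for all $k\ge 5$.

\begin{thm}\label{main}
Fix $k\ge 4$ and let $n$ be sufficiently large.
\begin{enumerate}[{\rm (i)}]
\item We have $\sigma(k,n)\le \big\lceil n/2+n^{1-2^{-4k}}\big\rceil$.
\item If $k\ge5$ and $r:=\lceil k/2\rceil-1$, then $\sigma(k,n)\ge n/2+n^{1-r2^{1-r}+\eps}$ for some $\eps=\eps(k)>0$.
\item We have $\sigma(4,n)-n/2\to\infty$ as $n\to\infty$.
\end{enumerate}
\end{thm}

Since $r2^{1-r}\le1$, the exponent in (ii) is always positive. So we obtain the following corollary.

\begin{cor}
Conjecture~\ref{conj} fails for every $k\ge4$ and all sufficiently large $n$. For $k\ge5$ we have $\sigma(k,n)=n/2+n^{1-2^{-\Theta(k)}}$.
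\end{cor}

We do not determine the precise exponent for $k\ge5$ or the rate of growth in (iii), and we do not treat the case $k=3$.

Our use of overlapping neighborhoods is in the spirit of the work of Treglown and Zhao~\cite{tz} on exact thresholds for perfect matchings. They compare neighborhoods in a hypergraph of density about $1/2$. Large overlaps give many small exchange structures, and hence an absorber by a lemma of Lo and Markstr\"om~\cite{lm}. Otherwise some neighborhoods are almost complementary, and $H$ is governed by a bipartition of its vertices. Only this second case needs the exact degree condition, which supplies a few edges that violate the pattern. We also compare neighborhoods, with edges in place of vertices. Large overlaps and the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{rrs} let us cover $H$ by a bounded number of spheres (Theorem~\ref{thm:blocks}). The surplus over $n/2$ is needed only to join these spheres (Lemma~\ref{lem:connect}).

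For matchings, the extra edges in the second case always suffice. For spheres they do not. In $H(X,Y,F)$ the extra edges are those coming from $F$, and a sphere can pass between the two sides only through a cycle in $F$ that embeds in a $(k-1)$-sphere. We construct hypergraphs $F$ of large supported codegree with no such cycle. For $k\ge5$ we combine the hard Lefschetz theorem for spheres with a random partite hypergraph, of the kind used by Newman and Pavelka~\cite{np} for the Tur\'an problem for spheres. For $k=4$ we adapt the idea of widely separated degrees from the construction of Pyber, R\"odl and Szemer\'edi~\cite{prs} of graphs without $3$-regular subgraphs.

\vspace{2mm}
\noindent\textbf{Notation:}
We identify a hypergraph with its edge set, and $e(H)$ is its number of edges. The \emph{link} of a set $T$ in $H$ is $\{e\setminus T: T\subseteq e\in H\}$. For a $(k-1)$-set $S$, let $N_H(S)$ be the set of vertices $v$ with $S\cup\{v\}\in H$. A $j$-graph is \emph{even} if every $(j-1)$-set lies in an even number of its edges. The join of complexes is denoted by $*$. Inside a join, a vertex stands for a single point and a set of two vertices for a $0$-dimensional sphere. The notation $a\ll b$ means that $a$ is chosen sufficiently small in terms of $b$ and all constants to the right of $b$.

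\section{Proof of Theorem~\ref{main}}
We begin with the lower bounds. Call a non-empty even $(k-1)$-graph a \emph{wall} if all its edges are faces of one triangulation of the $(k-1)$-dimensional sphere.

\begin{prop}\label{prop:wall}
Let $k\ge3$ and let $F$ be a non-empty $(k-1)$-graph that contains no wall. If $n\ge 2|V(F)|$, then $\sigma(k,n)>(n+\delta^*(F)-k)/2$.
\end{prop}

\begin{proof}
Put $\lambda:=\delta^*(F)$, so that $n\ge2(\lambda+k-2)\ge\lambda+k$. Take $|X|=\lceil (n+\lambda+k-2)/2\rceil$ and $|Y|=n-|X|$. Then $|X|>|V(F)|$ and $|Y|\ge1$. Let $H:=H(X,Y,F)$.

Suppose that $e\in H$ meets $Y$, and choose $D\in F$ containing $e\cap X$. Replacing vertices of $e\cap Y$ by vertices of $D$, one at a time, leads from $e$ to an edge $D\cup\{y\}$. This edge shares $k-1$ vertices with an edge inside $X$. As $H$ has no isolated vertices, it is tightly connected.

Let $S$ be a face of $H$ of size $k-1$. If $S\subseteq X$, then $|N_H(S)|\ge|X|-k+1$. Otherwise $T:=S\cap X$ is a face of $F$ of some size $j\le k-2$. Extending $T$ to a face of size $k-2$ shows that at least $(k-2-j)+\lambda$ vertices $x\notin T$ make $T\cup\{x\}$ a face of $F$. These vertices lie in $N_H(S)$, as do the $|Y|-(k-1-j)$ vertices of $Y\setminus S$. Hence
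\[
\delta^*(H)\ge\min\{|X|-k+1,\ |Y|+\lambda-1\}=\lfloor (n+\lambda-k)/2\rfloor .
\]

It remains to show that $H$ has no spanning sphere. Suppose that $\Sigma$ is one, and let $\Sigma'$ be the set of its edges that meet $Y$. Then $\Sigma'\neq\emptyset$. Also $\Sigma'\ne\Sigma$, since no edge of $\Sigma'$ covers a vertex of $X\setminus V(F)$. Each face of $\Sigma$ of size $k-1$ lies in exactly two edges of $\Sigma$. Let $K$ consist of those faces of size $k-1$ that lie in exactly one edge of $\Sigma'$. As $\Sigma$ is tightly connected, $K$ is non-empty. It is the boundary of $\Sigma'$ modulo $2$, so it is even. Each member of $K$ lies in an edge inside $X$ and in an edge meeting $Y$, so it belongs to $F$. Thus $K$ is a wall in $F$, a contradiction.
\end{proof}

The next result provides the hypergraphs $F$.

\begin{thm}\label{thm:free}
\begin{enumerate}[{\rm (i)}]
\item Let $k\ge5$ and $r:=\lceil k/2\rceil-1$. There is an $\eps>0$ such that, for all large $m$, some non-empty $(k-1)$-graph $F$ on at most $km$ vertices contains no wall and has $\delta^*(F)\ge m^{1-r2^{1-r}+2\eps}$.
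\item For every $\lambda\ge2$, some non-empty $3$-graph $F$ contains no wall and has $\delta^*(F)\ge\lambda$.
\end{enumerate}
\end{thm}

For the upper bound we need some more definitions. All the spheres and balls that we construct are piecewise linear (PL), and we use the following standard facts (see~\cite{rs}). A join of spheres is a sphere, and the join of a ball with a ball or a sphere is a ball. Two $j$-balls that intersect exactly in a $(j-1)$-ball on the boundary of each form a ball. Two $j$-balls that intersect exactly in their common boundary form a sphere. Removing the interior of a $j$-ball from a $j$-sphere leaves a ball. In particular, if the vertex sets of two spheres intersect exactly in a common edge $e$, then their union with $e$ deleted is a sphere on the union of the vertex sets. We call this \emph{gluing along $e$}.

Let $H$ be a $k$-graph on $n$ vertices. Disjoint edges $e$ and $f$ are \emph{opposite} if we can write $e=\{u_1,\dots,u_k\}$ and $f=\{v_1,\dots,v_k\}$ so that $H$ contains the sphere $\{u_1,v_1\}*\dots*\{u_k,v_k\}$. Let $\Gamma(e)$ be the set of edges opposite to $e$. We call $e$ \emph{$\rho$-rich} if $|\Gamma(e)|\ge\rho n^k$.

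A \emph{$\rho$-block} is a vertex set $B$ with two specified disjoint $\rho$-rich edges, its \emph{ports}, such that $H[B]$ has a spanning PL sphere containing both ports. The block \emph{absorbs} a set $W$ disjoint from $B$ if $B\cup W$ is a $\rho$-block with the same ports. A \emph{connector} for disjoint edges $e,e'$ is a set $Q$, disjoint from $e\cup e'$, such that $H[e\cup Q\cup e']$ has a spanning PL sphere containing $e$ and $e'$.

Suppose that $B,B'$ are disjoint $\rho$-blocks, and that $Q$ is a connector for a port of $B$ and a port of $B'$ which avoids $B\cup B'$. Gluing twice shows that $B\cup Q\cup B'$ is a $\rho$-block, whose ports are the two unused ones. We say that it is obtained by \emph{merging}. If $B$ absorbs $W$ and $B'$ absorbs $W'$, and all five sets are disjoint, then the same gluing shows that the merged block absorbs $W\cup W'$.

The following theorem needs only a linear bound on $\delta^*(H)$.

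\begin{thm}\label{thm:blocks}
For all $k\ge4$ and $d>0$ there are $\rho,\eta>0$ such that the following holds for large $n$. Let $H$ be a $k$-graph on $n$ vertices with no isolated vertices and $\delta^*(H)\ge dn$. Let $Z\subseteq V(H)$ with $|Z|\le2\eta n$. Then there are disjoint $\rho$-blocks $B_1,\dots,B_t$ avoiding $Z$, with $1\le t\le4/\rho$, such that every $W\subseteq V(H)\setminus(B_1\cup\dots\cup B_t)$ splits into (possibly empty) sets $W_1,\dots,W_t$ with $B_i$ absorbing $W_i$ for each $i$.
\end{thm}

Our last tool joins the blocks.

\begin{lemma}\label{lem:connect}
Let $k\ge4$ and $\rho>0$, and let $n$ be large. If $H$ is a $k$-graph on $n$ vertices with $\delta^*(H)\ge n/2+n^{1-2^{-4k}}$, then any two disjoint $\rho$-rich edges have at least $\sqrt n$ pairwise disjoint connectors, each of size at most $6k$.
\end{lemma}

We now deduce Theorem~\ref{main}, and prove these three results in the subsections that follow.

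\medskip\noindent\textbf{Proof of Theorem~\ref{main}.}
Part (ii) follows from Proposition~\ref{prop:wall} and Theorem~\ref{thm:free}(i) with $m=\lfloor n/(2k)\rfloor$. Part (iii) follows from Proposition~\ref{prop:wall} and Theorem~\ref{thm:free}(ii), since for each $\lambda$ the same $F$ serves for all large $n$.

For (i), let $H$ be tightly connected with $\delta^*(H)\ge n/2+n^{1-2^{-4k}}$. Take $\rho$ and $\eta$ from Theorem~\ref{thm:blocks} with $d=1/2$. For each pair of disjoint $\rho$-rich edges, fix the connectors given by Lemma~\ref{lem:connect}. Form $Z$ by including each vertex independently with probability $\eta$. By Chernoff's inequality and a union bound, we may assume that $|Z|\le2\eta n$ and that, for each pair, at least $n^{1/3}$ of the fixed connectors lie inside $Z$.

Let $B_1,\dots,B_t$ be given by Theorem~\ref{thm:blocks}. As $t$ is bounded, we can greedily choose disjoint sets $Q_1,\dots,Q_{t-1}\subseteq Z$ such that $Q_i$ is a connector for the second port of $B_i$ and the first port of $B_{i+1}$. Let $W$ be the set of vertices in none of the $B_i$ or $Q_i$, and split it as in Theorem~\ref{thm:blocks}. Merging the blocks $B_i\cup W_i$ through the $Q_i$ gives a spanning sphere.\qed

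\subsection{Proof of Theorem~\ref{thm:free}}
For (i) we use the hard Lefschetz theorem for simplicial spheres, due to Adiprasito~\cite{adi} and to Papadakis and Petrotou~\cite{pp}; see Karu and Xiao~\cite{kx} for a self-contained proof. The \emph{face ring} $\F[\Sigma]$ of a complex $\Sigma$ is the polynomial ring with one variable for each vertex, modulo the monomials whose support is not a face. The remaining monomials form a basis of this graded ring.

\begin{thm}\cite{adi, pp, kx}\label{thm:hl}
Let $\Sigma$ be a triangulation of the $(k-1)$-dimensional sphere. There are a field $\F$ and linear forms $\theta_1,\dots,\theta_k,\ell\in\F[\Sigma]$ such that $A:=\F[\Sigma]/(\theta_1,\dots,\theta_k)$ vanishes in degrees greater than $k$, and $\ell^{k-2i}A_i=A_{k-i}$ for all $0\le i\le k/2$.
\end{thm}

The next lemma is a crude form of the Gr\"unbaum--Kalai--Sarkaria inequality, which was derived from the Lefschetz property in~\cite{adi}. We include the short deduction.

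\begin{lemma}\label{lem:sparse}
Let $k\ge5$, $h:=\lfloor k/2\rfloor$ and $C:=2^k4^h(k+1)^{k-1-h}$. Every $(k-1)$-uniform wall $K$ has a face of size $h$ that lies in at most $C$ edges of $K$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a triangulated $(k-1)$-sphere containing $K$. By Theorem~\ref{thm:hl}, the ring $\F[\Sigma]/(\theta_1,\dots,\theta_k,\ell)$ vanishes in all degrees greater than $h$. The face ring $\F[K]$ is a graded quotient of $\F[\Sigma]$. So for $i>h$, the space $\F[K]_i$ is the sum of the images of $\F[K]_{i-1}$ under multiplication by these $k+1$ linear forms. Therefore
\[
e(K)\le\dim\F[K]_{k-1}\le(k+1)^{k-1-h}\dim\F[K]_h .
\]
Let $b$ be the number of faces of $K$ of size $h$. Each basis monomial of degree $h$ is supported inside one of these faces, so $\dim\F[K]_h\le\binom{2h-1}{h}b\le4^hb$. The average number of edges containing such a face is $\binom{k-1}{h}e(K)/b\le C$.
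\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:free}(i).}
Take $h$ and $C$ from Lemma~\ref{lem:sparse}, and note that $h+r=k-1$ and $r\ge2$. Set $\alpha:=r2^{1-r}$ and $p:=m^{-\alpha+1/C}$; we have $1/C<\alpha\le1$. Let $F_0$ be obtained from the complete $(k-1)$-partite $(k-1)$-graph with classes of size $m$ by keeping each edge independently with probability $p$. A subgraph is \emph{forbidden} if it has the form $\{T\cup e:e\in J\}$, where $|T|=h$ and $J$ is a non-empty even $r$-graph, disjoint from $T$, with at most $C$ edges. Links in an even hypergraph are even. So by Lemma~\ref{lem:sparse}, every wall contains a forbidden subgraph.

A non-empty even $j$-partite $j$-graph has at least $2^j$ edges. This is clear for $j=1$. For $j\ge2$, evenness implies that the edges cover at least two vertices of the first class, and we apply induction to their links.

Now suppose that a forbidden subgraph can occur in $F_0$, and that its $J$ has $f$ edges covering $v$ vertices. Then $J$ is $r$-partite, so each of the $v$ vertices has degree at least $2^{r-1}$. Thus $v\le\alpha f$, and $v-r\le\alpha(f-1)-1$. The expected number of copies of this subgraph is
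\[
O(m^{h+v}p^f)=O\big(pm^{k-1}\cdot m^{v-r}p^{f-1}\big)=O\big(pm^{k-1}\cdot m^{-1+(f-1)/C}\big)=o(pm^{k-1}),
\]
because $f\le C$. There are boundedly many isomorphism types of forbidden subgraphs. Hence, for some outcome, deleting an edge from each forbidden subgraph leaves at least $pm^{k-1}/2$ edges.

While some $(k-2)$-set lies in a positive number of edges that is less than $pm/(2k)$, delete all these edges. At most $(k-1)m^{k-2}$ sets are ever treated, so fewer than $pm^{k-1}/2$ edges are lost. The remaining hypergraph $F$ is non-empty, contains no wall, and has $\delta^*(F)\ge pm/(2k)$. We may take $\eps:=1/(3C)$.\qed

\medskip
For $k=4$, Lemma~\ref{lem:sparse} has no useful analogue, and we use planarity instead. Each vertex link in a triangulated $3$-sphere is a $2$-sphere. So in a $3$-uniform wall the link of every vertex is a planar graph.

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:free}(ii).}
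Put $g:=4\lambda^2(2\lambda+3)$. Every finite graph has finite covers of arbitrarily large girth, since free groups are residually finite. Let $L$ be a finite cover of $K_{\lambda,\lambda}$ with girth at least $g$. Then $L$ is $\lambda$-regular and bipartite. Its right vertices inherit \emph{types} $1,\dots,\lambda$ from the right vertices of $K_{\lambda,\lambda}$, and each left vertex has exactly one neighbor of each type. Give each edge the type of its right end. The edges over a given edge of $K_{\lambda,\lambda}$ form a matching, which we call a \emph{fiber}. There are $\lambda$ fibers of each type.

Let $q$ be a large integer; asymptotic notation in this proof refers to $q\to\infty$. Put $N:=q^{2\lambda+2}$. For each \emph{index} $i\in[N]$, choose a labeling $\phi_i$ of $V(L)$. A left vertex gets a label from $[q^{\lambda+1}]$, and a right vertex of type $j$ gets a label from $[q^{\lambda+1-j}]$. All choices are uniform and independent. For an edge $e=ab$ of $L$, define the \emph{base pair}
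\[
P_i(e):=\{(a,\phi_i(a)),\,(b,\phi_i(b))\}.
\]
If $e$ has type $j$, then $P_i(e)$ is uniformly distributed over $n_j:=N/q^j$ values. Our $3$-graph will consist of the triples $\{i\}\cup P_i(e)$, for all $e\in L$ and all $i$ in a suitable set of indices.

Two indices \emph{clash} if their labelings agree on all three vertices of some path of length two whose middle is a right vertex. The expected number of clashing pairs is $O(N^2q^{\lambda}/q^{3\lambda+3})=O(N/q)$. So with probability $1-o(1)$ there are at most $N/3$ of them.

A \emph{pattern} consists of a non-empty set $I\subseteq[N]$, subgraphs $K_i\subseteq L$ for $i\in I$, and a fiber $M$, subject to the following condition. If $j$ is the type of $M$, then $m:=\sum_{i\in I}|K_i\cap M|$ satisfies
\begin{equation}\label{eq:pattern}
\frac{g|I|}{2\lambda^2}\le m\le\frac{12\lambda e(L)\,n_j}{q}.
\end{equation}
The pattern \emph{occurs} if each of the $m$ base pairs $P_i(e)$, with $i\in I$ and $e\in K_i\cap M$, is equal to another of them.

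\begin{claim}\label{clm:pattern}
With probability $1-o(1)$, no pattern occurs.
\end{claim}

\begin{proof}
Fix a pattern. Its $m$ base pairs are independent, since $M$ is a matching. Expose them in a fixed order. Whatever the earlier values are, the next one repeats one of them with probability at most $m/n_j$. If the pattern occurs, then there are at least $m/2$ repeats. By \eqref{eq:pattern}, this has probability at most
\[
2^m(m/n_j)^{m/2}\le\big(48\lambda e(L)/q\big)^{(2\lambda+3)|I|}.
\]
There are at most $\lambda^2(2^{e(L)}q^{2\lambda+2})^{t}$ patterns with $|I|=t$. So the probability that some pattern occurs is at most $\lambda^2\sum_{t\ge1}(O(1/q))^t=o(1)$.
\end{proof}

Fix labelings for which no pattern occurs and at most $N/3$ pairs clash. Discard one index from each clashing pair. Then, while some base pair is used by at least one but fewer than $\lambda$ remaining indices, discard those indices. There are at most $e(L)N/q$ possible base pairs, so this second step discards $o(N)$ indices. Let $F$ be the non-empty $3$-graph formed by the triples of the surviving indices. A pair $\{i,(a,\phi_i(a))\}$ with $i$ surviving lies in exactly $\lambda$ edges of $F$, and each base pair in use lies in at least $\lambda$. Hence $\delta^*(F)\ge\lambda$.

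Suppose that $K\subseteq F$ is a wall. Let $K_i:=\{e\in L:\{i\}\cup P_i(e)\in K\}$ and $I:=\{i:K_i\neq\emptyset\}$. Since $K$ is even, all degrees in each $K_i$ are even. So $K_i$ contains a cycle for $i\in I$, and $f:=e(K)\ge g|I|$. Let $f_j$ count the edges of $K$ that come from edges of $L$ of type $j$. A left vertex of positive degree in $K_i$ has degree at least two, and at most one of its edges has type $j$. Thus $f_j\le f/2$ for all $j$. It follows that there are two types $j<j'$ with $f_j,f_{j'}\ge f/(2\lambda)$.

Consider a vertex $w=(a,c)$ of $K$, where $a$ is a right vertex of type $j'$. Its link in $K$ is a planar bipartite graph, with $x$ indices on one side, $y$ labeled left vertices on the other, and $z$ edges, say. Each of these indices has degree at least two, so $x\le z/2$. There is no $4$-cycle, as no two surviving indices clash. Euler's formula therefore gives $z\le\frac32(x+y)$, and so $z\le6y$. Here $y$ is the number of base pairs of $K$ containing $w$. Summing over all such $w$, we obtain $f_{j'}\le6e(L)n_{j'}$. Consequently
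\[
f\le2\lambda f_{j'}\le12\lambda e(L)\,n_j/q .
\]

Some fiber $M$ of type $j$ has $m:=\sum_{i\in I}|K_i\cap M|\ge f_j/\lambda\ge f/(2\lambda^2)$. As $g|I|\le f$ and $m\le f$, this gives \eqref{eq:pattern}, so we have a pattern. Each base pair lies in an even number of edges of $K$, and equal base pairs come from the same edge of $L$. Hence the pattern occurs, a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:blocks}}
We need three lemmas. The first collects classical results of Erd\H os~\cite{erd} and of Erd\H os and Simonovits~\cite{es}. Let $\T\subseteq V^t$ be a set of tuples with distinct entries. A \emph{box} in $\T$ is a product $A_1\times\dots\times A_t\subseteq\T$ of non-empty sets, its \emph{sides}. The sides are necessarily pairwise disjoint.

\begin{lemma}\cite{erd, es}\label{lem:box}
Given $t,s_1,\dots,s_t\in\mathbb N$ and $c>0$, there are $c',C>0$ such that the following hold for every $\T$ as above with $n:=|V|$ large.
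\begin{enumerate}[{\rm (i)}]
\item If $|\T|\ge cn^t$, then $\T$ has at least $c'n^{s_1+\dots+s_t}$ boxes with sides of sizes $s_1,\dots,s_t$.
\item If $|\T|\ge Cn^{t-2^{1-t}}$, then $\T$ has a box with all sides of size two.
\end{enumerate}
\end{lemma}

Let $s\ge3$. An \emph{$s$-frame} in $H$ is a sequence $A_1,\dots,A_k$ of disjoint sets, the first $k-4$ of size $2$ and the last four of size $s$, all of whose transversals are $\rho$-rich edges. A vertex outside the frame \emph{fits} it if it forms an edge with every transversal of $A_1,\dots,A_{k-1}$. The second lemma shows that a frame can absorb quadratically many vertices. This is where we need $k\ge4$.

\begin{lemma}\label{lem:frame}
The vertex set of an $s$-frame, with a suitable choice of ports, is a $\rho$-block that absorbs every set of at most $(s-2)^2$ vertices that fit the frame.
\end{lemma}

\begin{proof}
First let $k=4$. Let $C=c_0c_1\dots c_{2s-1}$ be a cycle alternating between $A_1$ and $A_2$, drawn as a regular polygon. Let $C'=y_1x_1\dots y_sx_s$ be a cycle alternating between $A_3$ and $A_4$. Then $C*C'$ is a sphere. It is the union of the balls $(x_j*C)*\{y_j,y_{j+1}\}$ for $j\in[s]$, where $y_{s+1}:=y_1$. We take $\{c_0,c_1,y_1,x_1\}$ and $\{c_2,c_3,y_2,x_2\}$ as ports.

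For $j\in[s]$, let $P_j$ be the set of diagonals $c_ic_{i'}$ of the polygon with $i+i'\equiv2j+1\pmod{2s}$. The set $P_j$ consists of $s-2$ parallel diagonals, each joining $A_1$ to $A_2$, and the sets $P_j$ are pairwise disjoint.

Given a set $W$ of at most $(s-2)^2$ fitting vertices, split it into sets $W_3,\dots,W_s$ of size at most $s-2$. For $3\le j\le s$ in turn, cut the polygon along $|W_j|$ diagonals from $P_j$. Take the cone over the boundary of each region, using the vertices of $\{x_j\}\cup W_j$ as the distinct apexes. This gives a triangulated disc $D_j$ with boundary $C$. Replace the ball $(x_j*C)*\{y_j,y_{j+1}\}$ by $D_j*\{y_j,y_{j+1}\}$. The two balls have the same boundary. Every interior face of the new ball contains an apex or a diagonal from $P_j$, so it is not a face of the rest of the sphere. Hence we still have a sphere.

The final sphere covers the frame and $W$, and contains both ports. Its edges are transversals of $A_1,A_2,A_3,A_4\cup W$, so they lie in $H$.

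For $k>4$, carry out this construction on the last four classes and take the join with $A_1*\dots*A_{k-4}$. Extend the two ports by disjoint transversals of $A_1,\dots,A_{k-4}$.
\end{proof}

The third lemma uses overlapping neighborhoods, in the spirit of~\cite[Lemma 9]{tz}. Call two edges $e,e'$ \emph{close} if $|\Gamma(e)\cap\Gamma(e')|\ge\rho^2n^k/10$.

\begin{lemma}\label{lem:merge}
Let $0<\rho\le1$. Suppose that we are given $b$ disjoint $\rho$-blocks and a set $R$ disjoint from them. Suppose also that, for any two close ports $e,e'$, more than $kbn^{k-1}$ members of $\Gamma(e)\cap\Gamma(e')$ lie inside $R$. Then, by repeatedly merging through connectors of size $k$ inside $R$, we can reduce the number of blocks to less than $2/\rho$.
\end{lemma}

\begin{proof}
Suppose that at least $t:=\lceil2/\rho\rceil\le3/\rho$ blocks remain, and choose one port from each of $t$ of them. If no two of these ports were close, then the union of their sets $\Gamma(e)$ would have size at least
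\[
t\rho n^k-\binom t2\frac{\rho^2n^k}{10}>n^k,
\]
which is impossible. So two of them, $e$ and $e'$, are close. At most $kb$ vertices of $R$ have been used so far, so some $f\in\Gamma(e)\cap\Gamma(e')$ lies in the unused part of $R$. There are spheres on $e\cup f$ and on $f\cup e'$, and gluing them along $f$ shows that $f$ is a connector for $e$ and $e'$. Merge the two blocks through $f$ and continue.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:blocks}.}
Choose constants, with $s$ an integer, such that
\[
1/n\ll1/s\ll\eta\ll\beta\ll\rho\ll d,1/k .
\]
Write $V:=V(H)$. For $w\in V$, let $\T_w$ be the set of tuples $(v_1,\dots,v_k)$ such that $\{v_1,\dots,v_k\}$ is a $\rho$-rich edge and $\{v_1,\dots,v_{k-1},w\}$ is an edge.

\begin{claim}\label{clm:T}
For every $w\in V$ we have $|\T_w|\ge d^kn^k/2$.
\end{claim}

\begin{proof}
Every face of size at most $k-1$ can be extended by one vertex to a larger face in at least $dn$ ways, and $\{w\}$ is a face. So there are at least $(dn)^k$ tuples for which both $\{w,v_1,\dots,v_{k-1}\}$ and $\{v_1,\dots,v_k\}$ are edges.

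It suffices to show that fewer than $d^kn^k/2$ tuples are orderings of edges that are not $\rho$-rich. Otherwise, by Lemma~\ref{lem:box}(i), these tuples contain $c'n^{2k}$ boxes with sides of size two, where $c'=c'(k,d)$. Each box gives a pair of opposite edges that are not $\rho$-rich, and each ordered pair arises from at most $(k!)^2$ boxes. So some edge $e$ that is not $\rho$-rich has $|\Gamma(e)|\ge c'n^k/(k!)^2\ge\rho n^k$, a contradiction.
\end{proof}

We first construct the absorbing blocks. A $3$-frame has $a:=2k+4$ vertices. At least $d^kn^k/4$ tuples of $\T_w$ avoid $Z\cup\{w\}$. So by Lemma~\ref{lem:box}(i), at least $cn^a$ members of $V^a$ list, class by class, a $3$-frame that avoids $Z$ and that $w$ fits. Here $c>0$ depends only on $k$ and $d$.

Choose $m:=\lfloor\beta n\rfloor$ members of $V^a$ independently and uniformly at random. By Chernoff's inequality, with probability $1-o(1)$ we choose at least $cm/2$ such frames for every $w$. The expected number of chosen tuples that meet another chosen tuple is at most $a^2m^2/n\le cm/16$. So for some outcome the first event holds and at most $cm/4$ tuples meet another. Delete these tuples, and all tuples that do not list a $3$-frame avoiding $Z$. We are left with a family $\mathcal A$ of at most $\beta n$ disjoint $3$-frames such that
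\begin{equation}\label{eq:abs}
\text{every vertex fits at least $cm/4\ge5\eta n$ frames of $\mathcal A$.}
\end{equation}

These frames are $\rho$-blocks by Lemma~\ref{lem:frame}. At most $(a\beta+2\eta)n^k$ edges meet $Z$ or a frame of $\mathcal A$. As $\beta\ll\rho$, we may apply Lemma~\ref{lem:merge} with $R$ being the set of all other vertices. This merges $\mathcal A$ into fewer than $2/\rho$ blocks, whose union $V_0$ has at most $4k\beta n$ vertices.

Next we reserve a set of vertices. Let $V_1:=V\setminus(Z\cup V_0)$. Each $\T_w$ has at least $d^kn^k/4$ tuples inside $V_1$. For close edges $e,e'$, at least $\rho^2n^k/20$ members of $\Gamma(e)\cap\Gamma(e')$ lie inside $V_1$. Form $R$ by including each vertex of $V_1$ independently with probability $\eta$. One vertex changes the corresponding counts inside $R$ by at most $kn^{k-1}$. So by McDiarmid's inequality and a union bound, we may assume that $|R|\le2\eta n$ and that:
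\begin{enumerate}[(a)]
\item for every $w\in V$, at least $\eta^{k+1}n^k$ tuples of $\T_w$ lie inside $R$;
\item for all close $e,e'$, at least $\eta^{k+1}n^k$ members of $\Gamma(e)\cap\Gamma(e')$ lie inside $R$.
\end{enumerate}
Since $1/s\ll\eta$, both statements remain true, with $\eta^{k+1}n^k/2$ in place of $\eta^{k+1}n^k$, after any $2kn/s$ vertices are removed from $R$.

We now cover most of $U:=V_1\setminus R$ greedily by disjoint blocks. Each will consist of an $s$-frame in $R$ and $(s-2)^2$ vertices of $U$ that fit it. At any stage there are at most $n/(s-2)^2$ such blocks, and they use at most $ksn/(s-2)^2\le2kn/s$ vertices of $R$.

Suppose that at least $\eta n$ vertices of $U$ are uncovered. By (a), there are at least $\eta^{k+2}n^{k+1}/2$ tuples $(v_1,\dots,v_k,u)$ such that $u\in U$ is uncovered and $(v_1,\dots,v_k)\in\T_u$ lies in the unused part of $R$. By Lemma~\ref{lem:box}(i) these tuples contain a box with sides of size $s^2$. Its first $k$ sides contain an $s$-frame, and every vertex of its last side fits this frame. So Lemma~\ref{lem:frame} gives another block. We continue until fewer than $\eta n$ vertices of $U$ are uncovered. By (b) and Lemma~\ref{lem:merge}, these new blocks can be merged into fewer than $2/\rho$ blocks, using the unused part of $R$.

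Together with the blocks in $V_0$, we now have at most $4/\rho$ disjoint $\rho$-blocks avoiding $Z$. At most $|Z|+|R|+\eta n\le5\eta n$ vertices lie outside them. Let $W$ be any set of such vertices. By \eqref{eq:abs} we can greedily assign the vertices of $W$ to distinct frames of $\mathcal A$ that they fit. By Lemma~\ref{lem:frame} each of these frames absorbs its vertex, and merging preserves absorption. This gives the required partition of $W$.\qed

\subsection{Proof of Lemma~\ref{lem:connect}}
The walk through common neighbors used below is the one that proves tight connectivity in~\cite{ilmps}, where spheres in blow-ups of tight paths also appear. We count these walks in order to find a blow-up of one.

Put $\gamma:=n^{-2^{-4k}}$, and let $e,e'$ be disjoint $\rho$-rich edges. It suffices to find, for every set $Z\supseteq e\cup e'$ with $|Z|\le7k\sqrt n$, a connector of size at most $6k$ that avoids $Z$. Let $\T$ be the set of tuples
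\[
(a_1,\dots,a_k,\ x_1,\dots,x_{k-1},\ b_1,\dots,b_k)
\]
of distinct vertices outside $Z$ such that $\{a_1,\dots,a_k\}\in\Gamma(e)$, $\{b_1,\dots,b_k\}\in\Gamma(e')$, and
\begin{equation}\label{eq:walk}
\{x_1,\dots,x_i,a_{i+1},\dots,a_k\},\ \{x_1,\dots,x_i,b_{i+1},\dots,b_k\}\in H\qquad\text{for } 1\le i\le k-1 .
\end{equation}

There are at least $\rho^2n^{2k}/2$ choices for the $a_j$ and the $b_j$. Once $x_1,\dots,x_{i-1}$ have been chosen, the sets $S:=\{x_1,\dots,x_{i-1},a_{i+1},\dots,a_k\}$ and $S':=\{x_1,\dots,x_{i-1},b_{i+1},\dots,b_k\}$ are faces of size $k-1$. Hence $|N_H(S)\cap N_H(S')|\ge2\gamma n$, which leaves at least $\gamma n$ choices for $x_i$. Thus $|\T|\ge\rho^2\gamma^{k-1}n^{3k-1}/2$. Since $(k-1)2^{-4k}<2^{2-3k}$, Lemma~\ref{lem:box}(ii) gives a box in $\T$ with sides
\[
A_1,\dots,A_k,\ X_1,\dots,X_{k-1},\ B_1,\dots,B_k,
\]
each of size two.

We construct balls $D_0\subseteq D_1\subseteq\dots\subseteq D_{k-1}$ in $H$ such that $D_i$ has boundary
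\[
X_1*\dots*X_i*A_{i+2}*\dots*A_k .
\]
Fix $a_1\in A_1$ and let $D_0:=a_1*A_2*\dots*A_k$. Given $D_{i-1}$, write $A_{i+1}=\{a,a'\}$ and $X_i=\{x,x'\}$, and let
\[
O:=X_1*\dots*X_{i-1}*A_{i+2}*\dots*A_k .
\]
The boundary of $D_{i-1}$ is $\{a,a'\}*O$. By \eqref{eq:walk}, the balls $x*a*O$ and $x'*a'*O$ lie in $H$. As $x$ is a new vertex, the first of them meets $D_{i-1}$ exactly in the boundary ball $a*O$. Attaching it gives a ball with boundary $\{x,a'\}*O$. Attaching the second in the same way gives a ball $D_i$ with boundary $\{x,x'\}*O$, as required.

The same construction with the $B_j$ in place of the $A_j$ gives a ball $D'_{k-1}$. Every common face of $D_{k-1}$ and $D'_{k-1}$ is a partial transversal of $X_1,\dots,X_{k-1}$. So the two balls intersect exactly in their common boundary $X_1*\dots*X_{k-1}$, and their union is a sphere. It has $6k-4$ vertices and avoids $Z$. It contains a transversal $f\in\Gamma(e)$ of the $A_j$ and a transversal $f'\in\Gamma(e')$ of the $B_j$. Glue on the sphere on $e\cup f$ along $f$, and the sphere on $e'\cup f'$ along $f'$. The result contains $e$ and $e'$, so the $6k-4$ vertices form a connector.\qed

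\section{An application of Theorem~\ref{thm:blocks}}
The density $1/2$ plays no role in Theorem~\ref{thm:blocks}. Hence, if we allow a bounded number of spheres in place of one, then for $k\ge4$ any linear supported codegree is enough.

\begin{thm}
For all $k\ge4$ and $d>0$ there is a constant $C$ such that the following holds for large $n$. If $H$ is a $k$-graph on $n$ vertices with no isolated vertices and $\delta^*(H)\ge dn$, then $V(H)$ can be covered by at most $C$ vertex-disjoint spheres in $H$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:blocks} with $Z=\emptyset$, and let $W$ be the set of all vertices outside the blocks. The sets $B_i\cup W_i$ partition $V(H)$, and each is spanned by a sphere. So we may take $C:=4/\rho$.
\end{proof}

\end{document}
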